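# Three unique factorization theorems for general algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that factorization into directly indecomposable algebras is unique for three classes: finite idempotent algebras; finite algebras with a Taylor term and a one-element subalgebra; and algebras of any cardinality with a one-element subalgebra and a modular congruence lattice of finite height. The last result is a common generalization of the theorems of Birkhoff–Ore and Jónsson.

## 1. Introduction

An algebra is *uniquely factorable* if it is a finite direct product of directly indecomposable algebras, and the factors are unique up to order and isomorphism. Which algebras have this property is the central question about direct products.

Sánchez Terraf and Vaggione [12] study the strongest form of uniqueness, the strict refinement property. They characterize it by first-order definability in varieties where no nontrivial algebra has a one-element subalgebra. Sánchez Terraf [11] gave a definability characterization for arbitrary varieties. But strict refinement already fails for the group $\mathbb Z_2^2$. We treat the complementary setting to [12], in which a one-element subalgebra exists and one asks for uniqueness up to isomorphism.

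**Previous results.** A one-element subalgebra alone does not suffice, even for finite algebras (Thompson [13]). An algebra with a one-element subalgebra is known to be uniquely factorable in each of the following cases; see [9, Chapter 5].

- It is finite, and the one-element subalgebra $\{0\}$ satisfies $x+0=0+x=x$ for some binary term $+$ (Jónsson–Tarski [5]).
- Its congruences permute and its congruence lattice has finite height (Birkhoff–Ore).
- It is finite and its congruence lattice is modular (Jónsson [4]).
- It is a finite idempotent semigroup (McKenzie [8]).

This theory left two long-standing questions. Is every finite idempotent algebra uniquely factorable? Can finiteness in Jónsson's theorem be weakened to finite height? The second is a problem from [9], recorded as still open in [10, Remarks 4.5(a)]. I know of no earlier solution to either.

**New results.** We answer both questions affirmatively and prove a third theorem.

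**Theorem 1.** *Every finite idempotent algebra is uniquely factorable.*

**Theorem 2.** *Every finite algebra with a Taylor term and a one-element subalgebra is uniquely factorable.*

**Theorem 3.** *Every algebra with a one-element subalgebra and a modular congruence lattice of finite height is uniquely factorable.*

Having a Taylor term is equivalent to satisfying some nontrivial idempotent Mal'cev condition. Thus Theorem 2 applies, for example, in all congruence $n$-permutable varieties and all varieties with a nontrivial congruence identity (see [3, Chapter 9]). Theorem 3 assumes modularity only for the given algebra, not for the variety it generates.

**Sharpness.** Let $I(k,n)$ be an $n$-element set with an involution having $k$ fixed points. Then
$$I(1,3)\times I(3,5)\cong I(3,3)\times I(1,5),$$
and all four factors have prime size. Together with Theorem 2, this shows that an idempotent Mal'cev condition forces unique factorization of finite algebras with a one-element subalgebra *if and only if* it is nontrivial.

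The one-element subalgebra is needed in Theorems 2 and 3. Indeed, the algebras $Z_i=(\mathbb Z_2;\,x+y+z,\,x+i)$ satisfy $Z_1\times Z_1\cong Z_1\times Z_0$.

Theorems 1 and 2 are proved in Sections 3 and 4. Section 5 proves Theorem 3 and is independent of them.

## 2. Conventions and quoted results

Signatures are finitary but otherwise arbitrary. An *indecomposable* algebra is nontrivial and is not a product of two nontrivial algebras. The trivial algebra is the empty product. We write $P\mid Y$ if $P$ is isomorphic to a direct factor of $Y$.

A *pointed* algebra is an algebra with a chosen one-element subalgebra $\{o\}$. Its quotients and factors are pointed, and we call all these base points $o$.

A term $t$ is *idempotent* if $t(x,\dots,x)=x$, and an algebra is idempotent if all its terms are. A *Taylor term* is an idempotent term $t$ satisfying, for each position $i$, an identity $t(\vec u)=t(\vec v)$, where $\vec u,\vec v$ are tuples of the variables $x,y$ with $u_i\ne v_i$.

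An algebra is *abelian* if all its terms satisfy
$$t(\vec x,\vec u)=t(\vec x,\vec v)\ \Longrightarrow\ t(\vec y,\vec u)=t(\vec y,\vec v).\tag{TC}$$
It suffices to check this when $\vec x,\vec y$ have length one.

We use three published results.

- **Lovász [6].** If $Y,Z$ are finite and $|\mathrm{Hom}(T,Y)|=|\mathrm{Hom}(T,Z)|$ for every finite $T$, then $Y\cong Z$. Consequently, if $P$ is finite and pointed, $P\times Y\cong P\times Z$ implies $Y\cong Z$.
- **Barto–Kozik [1].** A finite idempotent algebra $Y$ with a Taylor term has, for every prime $p>|Y|$, a term $c$ with $c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1)$.
- **Hobby–McKenzie [3]; see also [2].** A finite abelian algebra with a Taylor term has a term $m$ with $m(x,y,y)=x=m(y,y,x)$.

The last two are needed only for Theorem 2.

## 3. Projection algebras

A *projection algebra* is an algebra whose basic operations are all projections. The first lemma uses a greatest common divisor argument, in the spirit of McKenzie's work on reflexive relations [7].

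**Lemma 3.1.** *Let $S$ be a projection algebra of prime size $p$, and let $Y,Z$ be finite idempotent algebras. If $S\mid Y\times Z$, then $S\mid Y$ or $S\mid Z$.*

*Proof.* Reorder the arguments of the operation symbols so that each is the first projection on $S$.

The *components* of $Y$ are the classes of the equivalence relation generated by the pairs $(y,t(y,\vec u))$, with $t$ basic. Write $y\approx y'$ if replacing $y$ by $y'$ in any argument other than the first never changes the value of a basic operation. A *twin map* is a bijection $\sigma:E\to E'$ between components such that
$$\sigma(y)\approx y,\qquad \sigma(t(y,\vec u))=t(\sigma(y),\vec u)$$
for all $y\in E$, all basic $t$, and all $\vec u$ in $Y$. Twin maps are closed under inverses and composition, so they partition the set of components into *twin classes*. Let $d(Y)$ be the greatest common divisor of the numbers of components in these classes.

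*We claim that $d(Y\times Z)=d(Y)d(Z)$.* Idempotence gives
$$t\bigl((y,z),(u_2,z),\dots,(u_k,z)\bigr)=(t(y,\vec u),z),$$
and symmetrically. Hence the components of $Y\times Z$ are the products $E\times F$ of components. The relation $\approx$ is computed coordinatewise, and products of twin maps are twin maps.

Conversely, let $\sigma=(\sigma_1,\sigma_2):E\times F\to E'\times F'$ be a twin map. Since $\sigma_2(y,z)\approx z$,
$$\sigma_2(t(y,\vec u),z)=t(\sigma_2(y,z),z,\dots,z)=\sigma_2(y,z).$$
So $\sigma_2$ depends only on $z$. Likewise $\sigma_1$ depends only on $y$, and $\sigma$ is a product of twin maps. The twin classes of $Y\times Z$ are therefore the products of twin classes, which proves the claim.

*We claim that $S\mid Y$ if and only if $p\mid d(Y)$.* One direction follows from $d(S)=p$. For the other, divide each twin class into groups $E_1,\dots,E_p$, and choose twin maps $\sigma_i:E_1\to E_i$ in each group. The union $Y_0$ of all the components $E_1$ is a subalgebra. The map $(y,i)\mapsto\sigma_i(y)$ is a bijection $Y_0\times S\to Y$. It is a homomorphism because
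$$t(\sigma_{i_1}y_1,\dots,\sigma_{i_k}y_k)=t(\sigma_{i_1}y_1,y_2,\dots,y_k)=\sigma_{i_1}t(y_1,\dots,y_k).$$

The two claims prove the lemma. ∎

**Lemma 3.2.** *Let $B$ be a nontrivial finite idempotent abelian algebra with the following property:*

(H) *every term satisfying the identity $w(x,y,\dots,y)=x$ satisfies the identity $w(x,y_1,\dots,y_k)=x$.*

*Then some projection algebra of prime size divides $B$.*

*Proof.* Let $P$ be a smallest nontrivial direct factor of $B$ satisfying (H). It embeds in $B$, so it is abelian.

Let $r$ be a binary term, and put $r_y(x)=r(x,y)$. Choose $N\ge1$ such that $r_y^{2N}=r_y^N$ on $P$ for all $y$, and put $e(x,y)=r_y^N(x)$. From $e(e(x,y),y)=e(x,y)$ and (TC) we get
$$e(e(x,y),z)=e(x,z).$$
Taking $z=e(x,y)$ gives $e(x,e(x,y))=e(x,y)$, so (TC) also gives
$$e(z,e(x,y))=e(z,y).$$

For any term $t$, property (H) applies to $e\bigl(t(e(x,y_1),\dots,e(x,y_k)),x\bigr)$, which is therefore independent of $\vec y$. Put $v=t(e(x_1,y_1),\dots,e(x_k,y_k))$. By (TC), $e(v,z)$ is independent of $\vec y$, so $e(v,z)=e(t(\vec x),z)$. Symmetrically, $e(z,v)=e(z,t(\vec y))$. Hence
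$$v=e(v,v)=e(t(\vec x),t(\vec y)).$$

Thus $e$ is an idempotent homomorphism $P^2\to P$ satisfying the two identities above, that is, a decomposition operation. So $P\cong P_1\times P_2$, with $e$ acting as the $i$-th projection on $P_i$. Both factors inherit (H): apply (H) in $P$ to $e(w,x)$ and $e(x,w)$, respectively. By minimality one factor is trivial, so $e$ is a projection on $P$.

If $e(x,y)=x$, apply (H) to $r_{y_N}\cdots r_{y_1}(x)$ and set $y_1=\dots=y_{N-1}=x$. This gives $r(x,y)=x$.

If $e(x,y)=y$, then $y$ is the only fixed point of $r_y$. By (TC), $r(x,y)=r(x,y')$ implies $r(y',y)=y'$, and hence $y'=y$. So $r$ is injective in its second argument. The previous case then applies to the term $r(y,x)$, and $r$ is the second projection.

Thus every binary term is a projection on $P$. Let $t$ be any term. If $t(y,\dots,x,\dots,y)=y$ with $x$ in position $i$, then (TC) shows that $t$ does not depend on that position. This cannot happen for all $i$. So $t(y,\dots,x,\dots,y)=x$ for some position, and (H) shows that $t$ is a projection.

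Hence $P$ is a projection algebra. It has a projection algebra factor of size $p$ for each prime $p$ dividing $|P|$. ∎

## 4. Proof of Theorems 1 and 2

Fix a variety $\mathcal V$ that is idempotent or has a Taylor term. In this section "idempotent term" means idempotent in $\mathcal V$. As in Zermelo's proof of the fundamental theorem of arithmetic, we take a smallest counterexample and compare it with smaller products.

Suppose $X$ is a smallest finite pointed member of $\mathcal V$ that is not uniquely factorable. Take two inequivalent factorizations into indecomposables. By Lovász cancellation and minimality, they have no factor in common. Let $A$ be a factor of largest cardinality in the two lists together. Write
$$X=A\times B=C_1\times\dots\times C_n,$$
where $B$ is the product of the other factors in the list containing $A$, and the $C_j$ form the other list. Then $B$ is nontrivial and uniquely factorable. For every $j$,
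$$|C_j|\le |A|,\qquad C_j\not\cong A,\qquad C_j\nmid B.\tag{1}$$

### Step 1. The algebra $B$ is abelian

Let $f(x,y)$ be the element with the $A$-coordinate of $x$ and the $B$-coordinate of $y$. Let $g(x_1,\dots,x_n)$ be the element whose $C_j$-coordinate is that of $x_j$ for each $j$. These are idempotent homomorphisms $X^2\to X$ and $X^n\to X$. Hence they commute with every unary polynomial of $X$.

For nonempty $S\subseteq X$, let $\langle S\rangle$ be the closure of $S$ under $f$ and $g$. It is a product set in both decompositions. If $S$ is a subalgebra, so is $\langle S\rangle$, since it is obtained by repeatedly replacing $S$ by $f(S^2)$ and $g(S^n)$.

For $b\in B$, write $\langle A\times\{b\}\rangle=A\times H(b)$. Define a quasi-order on $B$ by $b'\le b$ if $b'\in H(b)$. It has three properties.

**(a)** *Every term operation of $B$ is monotone.*

A unary polynomial $p$ of $B$ lifts to a polynomial of $X$. The lift maps $A\times\{b\}$ into $A\times\{p(b)\}$ and commutes with $f,g$. So $p(H(b))\subseteq H(p(b))$.

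**(b)** *If $b'\le b$ and $t(b,\vec u)=t(b,\vec v)$, then $t(b',\vec u)=t(b',\vec v)$.*

Lift the parameters to $(o,u_i)$ and $(o,v_i)$. The two resulting polynomials of $X$ agree on $A\times\{b\}$. They commute with $f,g$, so they agree on $A\times H(b)$.

**(c)** *If $\{b\}$ is a subalgebra, then $H(b)=B$.*

Here $A\times H(b)$ is a subalgebra of $X$ with a one-element subalgebra. It equals $\prod_j C_j'$ for subalgebras $C_j'$ of $C_j$. If it were smaller than $X$, it would be uniquely factorable, so $A\mid C_j'$ for some $j$. Then $|A|\le|C_j'|\le|C_j|\le|A|$, which forces $A\cong C_j$, contrary to (1).

If $\mathcal V$ is idempotent, (c) applies to every $b$, and (b) is (TC).

Suppose instead that $\mathcal V$ has a Taylor term. By (c), every $b\in B$ satisfies $b\le o$. We show that also $o\le b$. Then $\le$ is the universal relation and (b) is again (TC).

Write $(o,b)=u(s_1,\dots,s_p)$, where $u$ is a composite of $f,g$ and $s_i\in A\times\{o\}$. By adding dummy variables, assume that $p>|X|$ is prime. Apply Barto–Kozik to the reduct of $X$ to idempotent terms, obtaining a cyclic term $c$ of arity $p$. Let $x_i=u(s_i,s_{i+1},\dots,s_{i-1})$ and $s=c(s_1,\dots,s_p)$. Since $u$ is an idempotent homomorphism,
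$$c(x_1,\dots,x_p)=u(s,\dots,s)=s\in A\times\{o\}.$$
Thus $c(b,b_2,\dots,b_p)=o$ for some $b_i\in B$. Put $r(x)=c(x,o,\dots,o)$. By (a), $o\le r(b)$, and hence $o\le r^k(b)$ for all $k\ge1$.

Choose $k\ge 1$ with $r^{2k}=r^k$, and put $b^*=r^k(b)$. Let $c_k$ be the $p^k$-ary term obtained by composing $c$ along a complete $p$-ary tree of depth $k$. In every position, $c_k(o,\dots,x,\dots,o)=r^k(x)$. Therefore
$$c_k(o,\dots,b,\dots,o)=c_k(o,\dots,b^*,\dots,o).$$
By (b), the entries $o$ can be replaced, one at a time, by arbitrary elements. So replacing $b$ by $b^*$ in any argument never changes the value of $c_k$. Hence
$$b=c_k(b,\dots,b)=c_k(b^*,\dots,b^*)=b^*\ge o.$$
This completes Step 1.

### Step 2. An additive map on $B$

Let $W$ be the set of operations $w(x,y_1,\dots,y_k)$ on $B$ that are induced by idempotent terms and satisfy $w(x,y,\dots,y)=x$. Put
$$G=\{w(\,\cdot\,,\vec b): w\in W,\ \vec b\text{ in }B\}.$$
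This is a version of the twin group of tame congruence theory.

The set $G$ is closed under composition. Its members are injective, since (TC) allows us to replace $\vec b$ by $\vec o$ in $w(x,\vec b)=w(x',\vec b)$. So $G$ is a finite permutation group.

It acts freely: if $w(x,\vec b)=x=w(x,\vec o)$ for one $x$, then (TC) gives this for all $x$.

It is commutative. Take $w(\cdot,\vec b)\in G$ and mutually inverse elements $w'(\cdot,\vec b')$ and $w''(\cdot,\vec b'')$ of $G$. The equation
$$w''(w(w'(x,\vec b'),\vec y),\vec b'')=w''(w(w'(x,\vec o),\vec y),\vec o)$$
holds for $\vec y=\vec o$, hence for $\vec y=\vec b$. Thus conjugation is trivial. We write $G$ additively.

Let $W_3$ be the finite set of ternary members of $W$. For $w\in W_3$, put $\ell_w(y,z)=w(\cdot,y,z)\in G$. The equation
$$w(w(x,z,u),y,z)=w(w(x,z',u),y,z')$$
holds when $(y,u)=(z,z')$, hence always by (TC). Taking $z'=u$ gives
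$$\ell_w(y,z)+\ell_w(z,u)=\ell_w(y,u).$$
Define
$$M=G^{W_3},\qquad q:B\to M,\qquad q(b)=(\ell_w(b,o))_{w\in W_3}.$$
Then $q(o)=0$ and $q(y)-q(z)=(\ell_w(y,z))_w$.

**Additivity.** *If $Y_1,\dots,Y_r\in\mathcal V$ are pointed and $h:\prod_iY_i\to B$ is a homomorphism with $h(o)=o$, then*
$$qh(y_1,\dots,y_r)=\sum_i qh(o,\dots,y_i,\dots,o).\tag{2}$$

By induction it suffices to treat two factors. Let $w\in W_3$, represented by an idempotent term, and put $y'=w(o,y,o)$. Then
$$
\begin{aligned}
w(o,h(y,z),h(o,z))&=h(y',w(o,z,z))\\
&=w(h(y',o),h(y',z),h(y',z))=h(y',o).
\end{aligned}
$$
The right side does not involve $z$. Since $G$ acts freely, $qh(y,z)-qh(o,z)$ is independent of $z$. This proves (2).

**The set $B_0=q^{-1}(0)$ is a proper subalgebra of $B$.**

In the Taylor case, apply Hobby–McKenzie to the reduct of $B$ to idempotent terms. The operation $w(x,y,z)=m(x,z,y)$ lies in $W_3$, and $w(o,b,o)=b$. So $B_0=\{o\}$.

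Now let $\mathcal V$ be idempotent. If $b\in B_0$ and $w\in W$, then $w(x,o,\dots,b,\dots,o)=x=w(x,o,\dots,o)$. By (TC), replacing $b$ by $o$ in any argument of $w$ other than the first never changes its value.

For a term $t$ and $w\in W_3$, the operation $w(x,t(\vec y),z)$ lies in $W$. Thus $w(x,t(\vec b),o)=x$ whenever $\vec b$ lies in $B_0$. So $B_0$ is a subalgebra.

If $B_0=B$, the same replacement property gives (H). By Lemma 3.2, a projection algebra $S$ of prime size divides $B$. By Lemma 3.1, $S$ divides some $C_j$. Then $C_j\cong S\mid B$, contrary to (1).

### Step 3. Counting homomorphisms

This step compares two families of independent random variables, in the spirit of the Darmois–Skitovich theorem.

Let $\pi_j:X\to C_j$ be the projection. Let $h_j:C_j\to B$ send $c$ to the $B$-coordinate of $(o,\dots,c,\dots,o)$. Put $\varphi_j(b)=h_j\pi_j(o,b)$. Let $\psi$ be any endomorphism of $B$ fixing $o$. If $x=(a,b)=(c_1,\dots,c_n)$, then (2), applied once to each decomposition, gives
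$$q\psi(b)=\sum_j q\psi h_j(c_j),\tag{3}$$
$$q\psi h_j(c_j)=q\psi h_j\pi_j(a,o)+q\psi\varphi_j(b).\tag{4}$$

Taking $a=o$ in (3) gives $q\psi=\sum_jq\psi\varphi_j$. Since $q\neq0$, we can therefore start with $\psi_0=\mathrm{id}$ and choose indices $j_i$ such that the maps $\psi_{i+1}=\psi_i\varphi_{j_i}$ all satisfy $q\psi_i\ne0$. By finiteness, $\psi_r=\psi_s$ for some $r<s$.

For a random element $Z$ of a finite abelian group, let $\|Z\|$ be the Euclidean norm of its probability distribution. If $N$ is independent of $Z$, the distribution of $Z+N$ is a convex combination of translates of that of $Z$. Hence $\|Z+N\|\le\|Z\|$. By strict convexity, equality forces all the translates that occur to coincide. In particular, if equality holds and $\Pr(N=0)>0$, then $Z+N$ and $Z$ have the same distribution.

Fix a finite algebra $T$, and choose $\xi\in\mathrm{Hom}(T,X)$ uniformly at random. Its components $\xi_A,\xi_B$ are independent and uniform. So are its components $\xi_1,\dots,\xi_n$ in the second decomposition. Consider the following random elements of the group $M^T$:
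$$V_i=q\psi_i\xi_B,\qquad U_i=q\psi_ih_{j_i}\xi_{j_i}.$$
By (3), $V_i$ is $U_i$ plus an independent summand. That summand is zero with positive probability, because $\xi$ can be the constant map to $o$. By (4), $U_i$ is $V_{i+1}$ plus an independent summand. Consequently
$$\|V_i\|\le\|U_i\|\le\|V_{i+1}\|.$$
Since $V_r=V_s$, equality holds at $i=r$. So $V_r$ and $U_r$ have the same distribution.

Put $j=j_r$, and define the pointed subalgebras
$$K=\psi_r^{-1}(B_0)\subsetneq B,\qquad L=(\psi_rh_j)^{-1}(B_0)\subseteq C_j.$$
They do not depend on $T$. The equality $\Pr(V_r=0)=\Pr(U_r=0)$ says that
$$\frac{|\mathrm{Hom}(T,K)|}{|\mathrm{Hom}(T,B)|}=\frac{|\mathrm{Hom}(T,L)|}{|\mathrm{Hom}(T,C_j)|}.$$
By Lovász's theorem,
$$K\times C_j\cong B\times L.$$
This algebra has $|K||C_j|<|B||A|=|X|$ elements, so it is uniquely factorable. Since $C_j\nmid B$, we get $C_j\mid L$. Hence $L=C_j$ and $|K|=|B|$, a contradiction. Theorems 1 and 2 follow. ∎

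## 5. Proof of Theorem 3

Throughout this section, $X$ is pointed, $\operatorname{Con}X$ is modular of finite height, and
$$X=A\times B=C\times D.$$
We write $(a,b)$ and $[c,d]$ for the two kinds of coordinates, and $x_A,x_B,x_C,x_D$ for the coordinates of $x$. Let $\alpha,\beta,\gamma,\delta$ be the kernels of the projections onto $A,B,C,D$. The least and greatest congruences are $\Delta$ and $\nabla$.

The height function satisfies $\operatorname{ht}(\theta\wedge\eta)+\operatorname{ht}(\theta\vee\eta)=\operatorname{ht}\theta+\operatorname{ht}\eta$. The heights of $\alpha,\beta,\gamma,\delta$ therefore sum to $2\operatorname{ht}\nabla$, and so
$$\alpha\wedge\delta=\beta\wedge\gamma=\Delta\iff\alpha\vee\delta=\beta\vee\gamma=\nabla.\tag{5}$$
We freely use the versions of our statements obtained by interchanging $A$ with $B$, $C$ with $D$, or the two decompositions.

The first lemma is a standard case of Gumm's shifting lemma.

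**Lemma 5.1.** *Let $h$ be a homomorphism with domain $A\times B$. If $h(a,b)=h(a,b')$ for one $a$, then this holds for all $a$. In particular, every congruence below $\alpha$ has the form $\Delta\times\theta$.*

*Proof.* Put $\eta=\alpha\wedge\ker h$. For any $a'$, the elements $(a',b)$ and $(a',b')$ are related by $\alpha\wedge(\beta\vee\eta)$. By modularity this congruence equals $\eta$. ∎

The next two lemmas replace the counting argument available for finite algebras.

**Lemma 5.2.** *If all pairwise meets of $\alpha,\beta,\gamma,\delta$ are $\Delta$, then $\beta\circ\gamma=\alpha\circ\delta=\nabla$.*

*Proof.* By (5), the four congruences are pairwise lattice complements. For factors $P,Q$ from different decompositions, let $\varphi_{PQ}:P\to Q$ be the inclusion into $X$ through $o$, followed by projection. For example, $\varphi_{AC}(a)=(a,o)_C$.

Taking inverse images under $\varphi_{PQ}$ is an isomorphism $\operatorname{Con}Q\to\operatorname{Con}P$. For $\varphi_{AC}$, it is the modular transposition $\theta\mapsto\theta\wedge\beta$ from the interval above $\gamma$ to the interval below $\beta$, followed by the identification from Lemma 5.1. The other cases are symmetric.

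It follows that these maps and their composites are injective and have *dense* image, meaning that only $\nabla$ collapses the image to a point.

*(i) The only congruence of $A$ with $\{o\}$ as a class is $\Delta$.*

For each factor $P$, let $\sigma_P$ be the join of all congruences having $\{o\}$ as a class. It also has $\{o\}$ as a class. Injectivity gives $\varphi_{PQ}^{-1}(\sigma_Q)\le\sigma_P$, so $\operatorname{ht}\sigma_Q\le\operatorname{ht}\sigma_P$. By symmetry the heights are equal. Hence $\varphi_{PQ}^{-1}(\sigma_Q)=\sigma_P$.

Suppose $a\mathrel{\sigma_A}a'$, and write $(a,o)=[c,d]$ and $(a',o)=[c',d']$. Then $d\mathrel{\sigma_D}d'$, and so $[o,d]_B\mathrel{\sigma_B}[o,d']_B$. Lemma 5.1, applied to $C\times D\to B/\sigma_B$, gives
$$[c,d']_B\mathrel{\sigma_B}[c,d]_B=o.$$
Thus $[c,d']_B=o$. Now $[c,d']$ and $[c,d]$ are related by $\beta\wedge\gamma=\Delta$. So $d=d'$, and $a=a'$.

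*(ii) A family of permutations of $A$.*

Define
$$\tau_{b,b'}(a)=[(a,b)_C,(a,b')_D]_A.$$
This is a homomorphism in $(a,b,b')$ jointly, and $\tau_{b,b}=\mathrm{id}$. Put $\chi=\varphi_{CB}\varphi_{AC}:A\to B$, and consider the homomorphism
$$h:A\times B\to A,\qquad h(a,b)=\tau_{\chi(a),b}\,\tau_{b,o}(o).$$
We have $h(a,\chi(a))=\tau_{\chi(a),o}(o)=h(a,o)$. Lemma 5.1 gives $h(o,\chi(a))=h(o,o)=o$. Since $\chi(A)$ is dense, $h(o,b)=o$ for every $b$.

Thus the homomorphism $(a,b)\mapsto\tau_{o,b}\tau_{b,o}(a)$ is constant on $\{o\}\times B$. By Lemma 5.1 it is independent of $b$, so $\tau_{o,b}\tau_{b,o}=\mathrm{id}$. The same argument with the two subscripts of $\tau$ interchanged gives $\tau_{b,o}\tau_{o,b}=\mathrm{id}$.

*(iii) A compatible group structure on $A$.*

Let $\Gamma$ be the group generated by the permutations $\tau_{b,o}$. Any finitely many elements of $\Gamma$ can be written in a common form
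$$\tau_{b_1,o}\tau_{o,b_2}\cdots\tau_{b_{2k-1},o}\tau_{o,b_{2k}},$$
by padding with $b_i=o$. Let $t$ be a basic operation and $g_1,\dots,g_m\in\Gamma$. Applying $t$ to the corresponding parameters $b_i$ gives $g\in\Gamma$ such that
$$t(g_1a_1,\dots,g_ma_m)=g\,t(a_1,\dots,a_m)\quad\text{for all }\vec a.\tag{6}$$
In particular $g(o)=t(g_1o,\dots,g_mo)$. Hence the orbits of $\Gamma$ form a congruence, and so do the orbits of the stabilizer $\Gamma_o$.

The first congruence collapses the dense image of the homomorphism
$$s:B\to A,\qquad s(b)=\tau_{b,o}(o)=\varphi_{CA}\varphi_{BC}(b).$$
So $\Gamma$ is transitive. The second has $\{o\}$ as a class, so $\Gamma_o$ is trivial by (i).

The bijection $g\mapsto g(o)$ therefore makes $A$ a group with identity $o$, generated by $s(B)$. By (6), every basic operation is a group homomorphism $A^m\to A$. Equivalently, multiplication and inversion are homomorphisms of algebras. By symmetry, $C$ has such a group structure too.

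*(iv) Surjectivity.*

Put $\varphi=\varphi_{AC}$. The two algebra homomorphisms $A\times B\to C$ given by
$$\varphi(s(b))^{-1}\cdot\varphi(s(b)\cdot a)\qquad\text{and}\qquad ((o,b)_C)^{-1}\cdot(a,b)_C$$
are constant on $\{o\}\times B$. By Lemma 5.1, both equal $\varphi(a)$. Thus
$$\varphi(s(b)\cdot a)=\varphi(s(b))\cdot\varphi(a),\qquad (a,b)_C=(o,b)_C\cdot\varphi(a).$$

Since $s(B)$ generates $A$, the first equation shows that $\varphi$ is a group homomorphism. So $\varphi(A)$ is both a subgroup and a subalgebra of $C$, and its left cosets form a congruence of the algebra $C$. Density gives $\varphi(A)=C$.

By the second equation, $a\mapsto(a,b)_C$ is onto for every $b$. This says that $\beta\circ\gamma=\nabla$. Symmetrically, $\alpha\circ\delta=\nabla$. ∎

**Lemma 5.3.** *If $\alpha\wedge\delta=\beta\wedge\gamma=\Delta$, then $\alpha\circ\delta=\beta\circ\gamma=\nabla$. Moreover, $A\cong C$ and $B\cong D$.*

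*Proof.* We use induction on the height of $\operatorname{Con}X$. If $\alpha\wedge\gamma=\beta\wedge\delta=\Delta$, apply Lemma 5.2. Otherwise we may assume by symmetry that $\theta=\alpha\wedge\gamma\ne\Delta$.

By Lemma 5.1, $\theta=\Delta_A\times\theta_B=\Delta_C\times\theta_D$. Therefore
$$X/\theta=A\times(B/\theta_B)=C\times(D/\theta_D).$$
The join condition in (5) passes to this quotient. By induction,
$$\alpha\circ(\delta\vee\theta)=(\beta\vee\theta)\circ\gamma=\nabla.$$
The product forms of $\theta$ give $\delta\vee\theta=\theta\circ\delta$ and $\beta\vee\theta=\beta\circ\theta$. Since $\theta\le\alpha\wedge\gamma$, the first assertion follows.

The $\beta$-class of $o$ is a subalgebra that now projects bijectively onto both $A$ and $C$. Likewise the $\alpha$-class of $o$ is isomorphic to both $B$ and $D$. ∎

The last ingredient is an analogue of Fitting's decomposition.

**Proposition 5.4.** *There are algebras $E_1,\dots,E_4$ with*
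$$A\cong E_1\times E_2,\quad B\cong E_3\times E_4,\quad C\cong E_1\times E_3,\quad D\cong E_2\times E_4.$$

*Proof.* Call a congruence $\theta$ *split* if it is a product congruence in both decompositions: $\theta=\theta_A\times\theta_B=\theta_C\times\theta_D$. Meets of split congruences are split and are computed componentwise. A quotient by a split congruence inherits both decompositions, and we denote its projection kernels by $\bar\alpha,\bar\beta,\bar\gamma,\bar\delta$. Split congruences of that quotient have split preimages. By Lemma 5.1, the meet of two projection kernels is split.

*An ascending chain.* Put $\kappa_0=\Delta$. If one of $\bar\alpha\wedge\bar\gamma$ and $\bar\beta\wedge\bar\delta$ is nontrivial in $X/\kappa_i$, let $\kappa_{i+1}$ be its preimage. Each step leaves either the $A$- and $C$-components or the $B$- and $D$-components unchanged. The chain stops at a split congruence $\kappa$. Lemma 5.3, with $C$ and $D$ interchanged, gives
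$$\bar\alpha\circ\bar\gamma=\bar\beta\circ\bar\delta=\nabla\ \text{ in }X/\kappa,\qquad A/\kappa_A\cong D/\kappa_D,\quad B/\kappa_B\cong C/\kappa_C.\tag{7}$$

*A descending chain.* Put $\lambda_0=\nabla$. If one of
$$(\lambda_i\wedge\alpha)\vee(\lambda_i\wedge\gamma),\qquad(\lambda_i\wedge\beta)\vee(\lambda_i\wedge\delta)$$
is strictly below $\lambda_i$, take it as $\lambda_{i+1}$. In the first case, since $\lambda_i$ is split, modularity gives
$$\lambda_{i+1}=(\lambda_i\wedge\alpha)\vee(\lambda_{i+1}\wedge\beta)=(\lambda_i\wedge\gamma)\vee(\lambda_{i+1}\wedge\delta).$$
So $\lambda_{i+1}$ is split, with the same $B$- and $D$-components as $\lambda_i$. In the second case it is split, with the same $A$- and $C$-components.

The chain stops at a split congruence $\lambda$ equal to both of the joins above. The height count used for (5), applied below $\lambda$, gives
$$\lambda\wedge\alpha\wedge\gamma=\lambda\wedge\beta\wedge\delta=\Delta.\tag{8}$$

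*Claim 1: $\kappa\wedge\lambda=\Delta$.* Suppose $\kappa_i\wedge\lambda=\Delta$. Then $\kappa_{i+1}\wedge\lambda$ has trivial $A$- and $C$-components, or trivial $B$- and $D$-components. It therefore lies below one of the meets in (8). The claim follows by induction.

*Claim 2: $\lambda\circ\kappa=\nabla$.* We show by induction that every $\lambda_i$-class maps onto $X/\kappa$. This is clear for $i=0$. By symmetry, suppose $\lambda_{i+1}=(\lambda_i\wedge\alpha)\vee(\lambda_i\wedge\gamma)$.

Let $x\in X$ have $\lambda_i$-class $S$, and let $\bar y\in X/\kappa$. By (7), choose $\bar z$ with $\bar x\mathrel{\bar\alpha}\bar z\mathrel{\bar\gamma}\bar y$. Lift $\bar z,\bar y$ to $z,y\in S$. Since $S$ is a product set in both decompositions, it contains
$$z'=(x_A,z_B)\qquad\text{and}\qquad y'=[z'_C,y_D].$$
These also lift $\bar z$ and $\bar y$, and $x\mathrel\alpha z'\mathrel\gamma y'$. Hence $x\mathrel{\lambda_{i+1}}y'$, as required.

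*Claim 3: $\bar\alpha\wedge\bar\delta=\bar\beta\wedge\bar\gamma=\Delta$ in $X/\lambda$.* Let $\theta$ be the preimage of $\bar\alpha\wedge\bar\delta$. It is split, with $\theta_A=\lambda_A$ and $\theta_D=\lambda_D$. Suppose $\theta\le\lambda_i$. If the step to $\lambda_{i+1}$ preserves the $B$-component, comparing $A$- and $B$-components gives $\theta\le\lambda_{i+1}$. Otherwise it preserves the $C$-component, and comparing $C$- and $D$-components gives the same conclusion. Thus $\theta=\lambda$. The other meet is symmetric.

By Claim 3 and Lemma 5.3,
$$A/\lambda_A\cong C/\lambda_C,\qquad B/\lambda_B\cong D/\lambda_D.$$
By Claims 1 and 2, $P\cong P/\lambda_P\times P/\kappa_P$ for each $P\in\{A,B,C,D\}$. In view of (7), we may take
$$E_1=A/\lambda_A,\quad E_2=A/\kappa_A,\quad E_3=B/\kappa_B,\quad E_4=B/\lambda_B.\qquad∎$$

*Proof of Theorem 3.* We use induction on the height of $\operatorname{Con}X$. In a decomposition into two nontrivial factors, both factors are pointed and have modular congruence lattices of smaller height. Hence a finite factorization into indecomposables exists.

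For uniqueness, assume $X$ is nontrivial and take two such factorizations. Let $A$ and $C$ be their first factors, and let $B$ and $D$ be the products of the remaining factors. By induction, $B$ and $D$ are uniquely factorable. Apply Proposition 5.4.

If $E_1$ is nontrivial, then $E_2$ and $E_3$ are trivial. So $A\cong C$ and $B\cong D$, and the factorizations agree.

If $E_1$ is trivial, then $B\cong C\times E_4$ and $D\cong A\times E_4$. Both factorizations then consist of $A$, $C$ and the indecomposable factors of $E_4$. ∎
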